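\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\MAX}{\operatorname{MAX}}
\newcommand{\MIN}{\operatorname{MIN}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\T}{{\mathsf T}}

\begin{document}

\title[Hereditarily maximal spaces]{A Banach space of dimension at least six is hereditarily maximal if and only if it is a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Banach space $X$ is hereditarily maximal if every subspace of $\MAX(X)$ is again a maximal operator space. We prove that a hereditarily maximal space of dimension at least six, finite or infinite, is isometric to a Hilbert space. Dually, in these dimensions all quotients of $\MIN(X)$ are minimal only when $X$ is a Hilbert space. This answers a question of Vinod Kumar and Balasubramani except in dimensions three, four and five. The proof rests on a result about a single subspace: if it has dimension at least five and unique Hahn--Banach extensions, then it inherits the maximal structure exactly when these extensions depend linearly on the functional. In a smooth reflexive space, the maximal subspaces of dimension at least five are therefore the $1$-complemented ones. Matrices of size eight suffice throughout.
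\end{abstract}
\maketitle

\section{Introduction}
Blecher and Paulsen \cite{BP} attached to every complex Banach space $X$ a smallest and a largest operator space structure, $\MIN(X)$ and $\MAX(X)$. Minimality passes to subspaces and maximality passes to quotients, but the other two permanence properties fail. By the noncommutative Khintchine inequality \cite{LPP}, the Rademacher functions span a subspace of $\MAX(L_1)$ that is not maximal. The dependence of the maximal norms on the ambient space was studied by Paulsen \cite{Pa96}, subspaces of maximal spaces were investigated by Oikhberg \cite{Oi}, and Wasilewski \cite{Wa} found many more non-maximal subspaces of $\MAX(L_1)$. Vinod Kumar and Balasubramani \cite{VB1} called a maximal space \emph{hereditarily maximal} if all its subspaces are maximal. They observed that Hilbert spaces and $\ell_1^2$ have this property, and also the dual one: all quotients of $\MIN(X)$ are minimal. The problem of identifying the spaces with the dual property is left open in \cite[Section 3]{VB2}.

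We solve both forms of the problem in every dimension greater than five. If $\dim X\geq 6$, then $X$ is hereditarily maximal if and only if all quotients of $\MIN(X)$ are minimal, and this happens if and only if $X$ is isometric to a Hilbert space (Theorem~\ref{thm:main}). In particular the classification is complete for infinite-dimensional spaces. Spaces of dimension at most two have both properties for trivial reasons. Dimensions three, four and five are not covered by our argument and remain open.

The result can be stated without operator spaces. A subspace $E$ of $X$ inherits the maximal structure precisely when every contraction from $E$ into $B(\mathcal H)$ extends to a contraction on $X$. Kakutani \cite{Ka} and, for complex scalars, Bohnenblust \cite{Bo} proved that a space of dimension at least three is a Hilbert space if contractions from its subspaces into \emph{arbitrary} Banach spaces extend in this way. We show that, from dimension six onward, the single target $\M_8$ of $8\times8$ matrices is enough.

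The main step concerns one subspace at a time. Suppose that each $f\in E^*$ has only one norm-preserving extension $\tilde f\in X^*$, and that $\dim E\geq5$. We prove that $E$ inherits the maximal structure if and only if the map $f\mapsto\tilde f$ is linear (Theorem~\ref{thm:criterion}). Thus, in a smooth reflexive space, a contractive projection is the only possible reason for a subspace of dimension at least five to be maximal. For $1<p<\infty$, the maximal subspaces of $\MAX(L_p)$ of these dimensions are exactly the isometric copies of $L_p$-spaces. No smoothness is needed for Theorem~\ref{thm:main}, because a theorem of Ewald, Larman and Rogers \cite{ELR} gives unique extensions from almost every hyperplane of a finite-dimensional space.

Our method is to prescribe where a contraction $u:E\to\M_8$ attains its norm. If $h,k$ are unit vectors and the functional $\langle u(\cdot)h,k\rangle$ has norm one, then the corresponding coefficient of any contractive extension of $u$ is determined. Norm-attaining vectors are used in a similar way, to control dilations, by Gupta, Mal, Misra and Ray \cite[Section 4]{GMMR}. Given a five-dimensional subspace of $E^*$, we choose a basis $f_1,\ldots,f_5$ from the contact points of an extremal ellipsoid. We then build a contraction that has an arbitrary $f=\sum c_jf_j$ with $\|f\|<1$ as a diagonal entry, and that attains its norm on five planes, one for each $f_j$. The planes are placed so that this entry is a linear combination of the determined coefficients. Any contractive extension must then have $\sum c_j\tilde f_j$ in the same position, and so this functional has norm at most one.

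Simpler targets cannot give the theorem. Contractions into $\ell_\infty$ always extend. Hilbert space valued maps, which are the tests used in \cite{Wa}, do not suffice either: every such contraction on a subspace of $\ell_2\oplus_\infty\ell_2$ has a contractive extension (Remark~\ref{rem:hilberttargets}). The map constructed below combines a column with its transpose, and it is the interaction between the two that detects nonlinearity.

The standard facts we need are collected in Section~2. The contraction into $\M_8$ is constructed in Section~3, and it is applied in Section~4 to obtain the criterion for maximality. The classification is proved in Section~5.

\section{Preliminaries}
All spaces are complex and all subspaces are closed. Inner products are linear in the first variable. Hilbertian norms are written $|\cdot|$, and matrices carry the operator norm. The transpose and the entrywise conjugate of a matrix or column vector $h$ are $h^\T$ and $\bar h$, so that $k^\T h=\langle h,\bar k\rangle$.

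\subsection{Maximal subspaces and extension of contractions}
The norm of $[x_{ij}]$ in $\M_n(\MAX(X))$ is the supremum of $\|[u(x_{ij})]\|$ over all contractions $u:X\to B(\mathcal H)$. We say that a subspace $E$ is \emph{maximal in $X$} if the inclusion $\MAX(E)\to\MAX(X)$ is a complete isometry, and that $X$ is \emph{hereditarily maximal} if this holds for every $E$. The following lemma is well known.

\begin{lem}\label{lem:extension}
Let $E$ be a subspace of $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E$ is maximal in $X$ if and only if every contraction $E\to B(\mathcal H)$ extends to a contraction $X\to B(\mathcal H)$.
\item If the inclusion $\M_n(\MAX(E))\to\M_n(\MAX(X))$ is isometric, then every contraction $E\to\M_n$ extends to a contraction $X\to\M_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Give $E$ the operator space structure induced by $\MAX(X)$. If $E$ is maximal in $X$, then every contraction $E\to B(\mathcal H)$ is completely contractive, so it extends by the Arveson--Wittstock theorem \cite[Theorem 8.2]{Pa}. The converse is clear from the definition of the maximal norms. Under the hypothesis of (ii), a contraction $E\to\M_n$ is contractive at the $n$-th matrix level. By Smith's lemma \cite[Proposition 8.11]{Pa} it is completely contractive, and it extends as before.
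\end{proof}

A subspace $E\subseteq X$ is an \emph{ideal}, in the sense of \cite{GKS}, if there is a linear map $L:E^*\to X^*$ such that $Lf$ is a norm-preserving extension of $f$ for every $f$. The range of a contractive projection is an ideal.

\begin{lem}\label{lem:ideal}
An ideal $E\subseteq X$ is maximal in $X$. If $E$ is also reflexive, then it is the range of a contractive projection on $X$.
\end{lem}
\begin{proof}
The restriction $\Pi$ of $L^*$ to $X$ is a contraction $X\to E^{**}$ that fixes $E$ pointwise. This proves the second assertion. Since $B(\mathcal H)$ is a dual space, every contraction $E\to B(\mathcal H)$ extends to a contraction on $E^{**}$. Composing with $\Pi$ extends it to $X$, and Lemma~\ref{lem:extension}(i) applies.
\end{proof}

\subsection{Unique Hahn--Banach extensions}
Following Phelps \cite{Ph}, we say that $E$ has \emph{property U} in $X$ if every $f\in E^*$ has exactly one norm-preserving extension to $X$. This extension is denoted by $\tilde f$. If $g_1\neq g_2$ are two norm-one extensions of a norm-one functional, then the whole segment $[g_1,g_2]$ lies in the unit sphere of $X^*$. In particular, all subspaces have property U when $X^*$ is strictly convex.

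We shall use the theorem of Ewald, Larman and Rogers \cite{ELR}: for a convex body in $\mathbb R^N$, the unit vectors parallel to segments in its boundary form a set of $\sigma$-finite $(N-2)$-dimensional Hausdorff measure. In particular they form a null subset of the sphere.

\begin{lem}\label{lem:generic}
If $X$ is finite-dimensional, then the nonzero $\varphi\in X^*$ for which $\ker\varphi$ has property U form a dense subset of $X^*$.
\end{lem}
\begin{proof}
Fix a complex inner product on $X^*$. Let $\Sigma$ be the set of Euclidean unit vectors parallel to segments in the boundary of $B_{X^*}$. This set is null, and it is invariant under unimodular scalars because $B_{X^*}$ is. If $\ker\varphi$ fails property U, then that boundary contains a segment $[g_1,g_2]$ with $g_1-g_2$ a nonzero complex multiple of $\varphi$. Hence $\varphi/|\varphi|\in\Sigma$.
\end{proof}

\subsection{Contact points}
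The next lemma is part of John's theorem \cite{Jo}. We include the short proof.

\begin{lem}\label{lem:john}
Every $d$-dimensional normed space $F$ has an inner product and a basis $x_1,\ldots,x_d$ such that $|x|\leq\|x\|$ for all $x\in F$ and $|x_j|=\|x_j\|=1$ for all $j$.
\end{lem}
\begin{proof}
Among the inner products with $|x|\leq\|x\|$, choose one of largest determinant. Suppose that the set $K=\{x:|x|=\|x\|=1\}$ is orthogonal to a vector $v$ with $|v|=1$, and consider the form
\[
|x|^2+\eta\Bigl(|\langle x,v\rangle|^2-\frac{|x|^2}{2d}\Bigr),\qquad \eta>0.
\]
On the compact set $\{\|x\|=1\}$, the bracket is negative in a neighbourhood of $K$, and $|x|$ is bounded away from $1$ outside this neighbourhood. For small $\eta$ the form is therefore positive definite and dominated by $\|x\|^2$. Its determinant relative to $|x|^2$ is $1+\eta/2+O(\eta^2)$, a contradiction. Hence $K$ spans $F$.
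\end{proof}

\section{Norming planes}
Throughout this section $F$ is a normed space of dimension five, with an inner product and a basis $x_1,\ldots,x_5$ as in Lemma~\ref{lem:john}. The functionals
\[
f_j=\langle\,\cdot\,,x_j\rangle,\qquad 1\leq j\leq5,
\]
have norm one and form a basis of $F^*$. We also fix
\[
f=\sum_{j=1}^5c_jf_j\in F^*\quad\text{with}\quad\|f\|<1 .
\]
A linear map $u:F\to\M_8$ is called \emph{symmetric} if $u(x)^\T=u(x)$ for every $x$.

\begin{defn}\label{def:norming}
Let $u:F\to\M_8$ be symmetric, and let $p,q\in\C^8$ be linearly independent unit vectors with span $P$. We call $(p,q)$ a \emph{norming pair} for $u$ at $x_j$, and $P$ a \emph{norming plane}, if
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $u(x_j)p=\bar q$ and $u(x_j)q=\bar p$;
\item $k^\T u(x)h=f_j(x)\,k^\T u(x_j)h$ for all $x\in F$ and $h,k\in P$.
\end{enumerate}
\end{defn}

These conditions are algebraic, and $u$ is not assumed to be contractive.

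\begin{lem}\label{lem:plane}
Let $P$ be a norming plane for $u$ at $x_j$, and put $S=u(x_j)$. Then for $h,h'\in P$ and $x\in F$,
\[
S^*Sh=h\qquad\text{and}\qquad\langle u(x)h,Sh'\rangle=f_j(x)\langle h,h'\rangle .
\]
\end{lem}
\begin{proof}
Since $S^*=\bar S$, (N1) gives $S^*Sp=\overline{Sq}=p$, and likewise $S^*Sq=q$. By (N1) the vector $k=\overline{Sh'}$ lies in $P$. Hence (N2) gives
$\langle u(x)h,Sh'\rangle=f_j(x)\langle Sh,Sh'\rangle=f_j(x)\langle h,h'\rangle$.
\end{proof}

\subsection{The unperturbed map}
Let $e_1,\ldots,e_8$ be the standard basis of $\C^8$, and put
\[
G_0=\spn\{e_1,e_2\},\qquad G=\spn\{e_1,e_2,e_3\},\qquad W=\spn\{e_4,\ldots,e_8\}.
\]
Let $t_1,\ldots,t_5$ be the fifth roots of unity and $a_j=(e_1+t_je_2)/\sqrt2$. No two of the unit vectors $a_j$ are parallel. The subspace
\[
V=\spn\{x_j\otimes a_j:1\leq j\leq5\}
\]
of the Hilbert space $F\otimes G_0$ has dimension five. Choose a partial isometry $R:F\otimes G_0\to W$ that maps $V$ isometrically onto $W$ and vanishes on $V^\perp$. The unit vectors
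\[
w_j=\overline{R(x_j\otimes a_j)}
\]
form a basis of $W$. Define $B(x)\in\M_8$ by $B(x)a=R(x\otimes a)$ for $a\in G_0$ and $B(x)=0$ on $G_0^\perp$, and set
\[
u_0(x)=B(x)+B(x)^\T+f(x)\,e_3e_3^\T .
\]
The three terms map $G_0$ into $W$, $W$ into $G_0$, and $\C e_3$ into itself, respectively. Thus $u_0$ is symmetric and
\begin{equation}\label{eq:normu0}
\|u_0(x)\|=\max\{\|B(x)\|,|f(x)|\}.
\end{equation}
We write $P_j^0=\spn\{a_j,w_j\}$. Distances in $F$ below refer to the norm $|\cdot|$.

\begin{lem}\label{lem:model}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(a_j,w_j)$ is a norming pair for $u_0$ at $x_j$.
\item There is $c>0$ such that $\|B(x)\|^2\leq|x|^2-c\min_j\dist(x,\C x_j)^2$ for all $x\in F$.
\item If $\|x\|=|h|=1$ and $|u_0(x)h|\geq1$, then $x\in\C x_j$ and $h\in P_j^0$ for some $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The contraction $B(x_j)$ sends the unit vector $a_j$ to the unit vector $\bar w_j$. Therefore $B(x_j)^*\bar w_j=a_j$, that is, $B(x_j)^\T w_j=\bar a_j$. This is (N1). For (N2), note that $a_j^\T u_0(x)a_j=w_j^\T u_0(x)w_j=0$ and
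\[
w_j^\T u_0(x)a_j=\langle R(x\otimes a_j),R(x_j\otimes a_j)\rangle=\langle x\otimes a_j,x_j\otimes a_j\rangle=f_j(x).
\]

(ii) The map $(b_1,\ldots,b_5)\mapsto\sum_i x_i\otimes b_i$ is a linear isomorphism of $G_0^5$ onto $F\otimes G_0$ which takes $\C a_1\times\cdots\times\C a_5$ onto $V$. So there is $c'>0$ such that, for $x=\sum_i\xi_ix_i$ and $a\in G_0$,
\begin{equation}\label{eq:distance}
|x|^2|a|^2-|B(x)a|^2=\dist(x\otimes a,V)^2\geq c'\sum_{i=1}^5|\xi_i|^2\dist(a,\C a_i)^2 .
\end{equation}
The lines $\C a_i$ are distinct. By compactness there is $c''>0$ with the following property: for each unit vector $a$ there is an index $j$ such that $\dist(a,\C a_i)^2\geq c''$ for all $i\neq j$. For this $a$ and $j$, the right-hand side of \eqref{eq:distance} is at least
\[
c'c''\sum_{i\neq j}|\xi_i|^2\geq\frac{c'c''}4\dist(x,\C x_j)^2 .
\]

(iii) We have $|f(x)|<1$ and $|x|\leq1$. By \eqref{eq:normu0} and (ii), $x$ is a unimodular multiple of some $x_j$. Taking $x=x_j$ in \eqref{eq:distance} shows that the largest singular value $1$ of $B(x_j)$ is simple. Consequently $u_0(x_j)$ is a contraction whose singular value $1$ has multiplicity two. By (i) and Lemma~\ref{lem:plane}, the corresponding subspace is $P_j^0$, so $h\in P_j^0$.
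\end{proof}

\subsection{Stability of contractivity}
The map $u_0$ has norm one, so an arbitrary small perturbation of it need not be contractive. We show that a small perturbation is contractive provided that the norming planes persist. The argument is a second derivative test.

\begin{prop}\label{prop:stability}
Let $u_n:F\to\M_8$ be symmetric maps converging to $u_0$. Suppose that, for each $j$, the map $u_n$ has a norming pair at $x_j$, and that these pairs converge to $(a_j,w_j)$. Then $u_n$ is contractive for all large $n$.
\end{prop}
\begin{proof}
Let $u$ be a symmetric map with a norming plane $P$ at $x_j$, and put $S=u(x_j)$. For a unit vector $p\in P$ and vectors $y\perp x_j$, $r\perp P$, set
\[
\Theta_{u,p}(y,r)=|x_j+y|^2\,|p+r|^2-|u(x_j+y)(p+r)|^2 .
\]
Lemma~\ref{lem:plane} gives $|Sp|=1$, $\langle Sr,Sp\rangle=0$ and $\langle u(y)p,Sp\rangle=f_j(y)=0$. Hence $\Theta_{u,p}$ has no constant or linear term, and
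\begin{equation}\label{eq:taylor}
\Theta_{u,p}(y,r)=Q_{u,p}(y,r)+O\bigl((|y|+|r|)^3\bigr),
\end{equation}
where
\[
Q_{u,p}(y,r)=|y|^2+|r|^2-|Sr+u(y)p|^2-2\operatorname{Re}\langle u(y)r,Sp\rangle .
\]
The error term is uniform for $|y|,|r|\leq1$ and $u$ in a bounded set.

We first prove that, for every unit vector $p\in P_j^0$,
\begin{equation}\label{eq:posdef}
Q_{u_0,p}(y,r)>0\quad\text{whenever } y\perp x_j,\ r\perp P_j^0,\ (y,r)\neq(0,0).
\end{equation}
For small $y\perp x_j$ we have $\min_i\dist(x_j+y,\C x_i)=|y|$, and $|f(x_j+y)|$ is bounded away from $1$. By \eqref{eq:normu0} and Lemma~\ref{lem:model}(ii),
\[
\|u_0(x_j+y)\|^2\leq|x_j+y|^2-c|y|^2
\]
for such $y$, and so $\Theta_{u_0,p}(y,r)\geq c|y|^2$. Replacing $(y,r)$ by $(sy,sr)$ and letting $s\downarrow0$ in \eqref{eq:taylor}, we obtain $Q_{u_0,p}(y,r)\geq c|y|^2$ for all $y\perp x_j$ and $r\perp P_j^0$. If $y=0$ and $r\neq0$, then $Q_{u_0,p}(0,r)=|r|^2-|u_0(x_j)r|^2>0$ by Lemma~\ref{lem:model}(iii). This proves \eqref{eq:posdef}.

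Suppose now that the conclusion fails. After passing to a subsequence, there are $z_n\to z$ in $F$ and $h_n\to h$ in $\C^8$ with $\|z_n\|=|h_n|=1$ and
\begin{equation}\label{eq:violation}
|u_n(z_n)h_n|>1\geq|z_n|\,|h_n| .
\end{equation}
By Lemma~\ref{lem:model}(iii), $z\in\C x_j$ and $h\in P_j^0$ for some $j$. Let $P_n$ be the given norming plane of $u_n$ at $x_j$. The orthogonal projections onto $P_n$ converge to the projection onto $P_j^0$. For large $n$ we may therefore write
\[
z_n=\lambda_n(x_j+y_n),\qquad h_n=\mu_n(p_n+r_n),
\]
where $\lambda_n\neq0$, $\mu_n>0$, $y_n\perp x_j$, $r_n\perp P_n$, and $p_n\in P_n$ is a unit vector. Moreover $y_n\to0$, $r_n\to0$ and $p_n\to h$. By \eqref{eq:violation}, $\Theta_{u_n,p_n}(y_n,r_n)<0$. In particular $\sigma_n=|y_n|+|r_n|$ is positive. Along a further subsequence, $(y_n,r_n)/\sigma_n$ converges to a nonzero pair $(y,r)$ with $y\perp x_j$ and $r\perp P_j^0$. Dividing \eqref{eq:taylor} by $\sigma_n^2$ and passing to the limit gives $Q_{u_0,h}(y,r)\leq0$, contrary to \eqref{eq:posdef}.
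\end{proof}

\subsection{Tilting the planes}
For $\delta\geq0$ put
\[
p_j=\frac{e_1+t_je_2+\delta t_j^2e_3}{\sqrt{2+\delta^2}},\qquad 1\leq j\leq5 .
\]
These are unit vectors in $G$, and $p_j=a_j$ when $\delta=0$. The sum $\sum_jt_j^m$ vanishes for $1\leq m\leq4$ and equals $5$ for $m=5$. Therefore
\begin{equation}\label{eq:quadrature}
\sum_{j=1}^5t_j\,p_jp_j^\T=\frac{5\delta^2}{2+\delta^2}\,e_3e_3^\T .
\end{equation}
Thus, for any $\delta>0$, the $(3,3)$ entry of a matrix $Z$ can be recovered from the five numbers $p_j^\T Zp_j$.

\begin{prop}\label{prop:construction}
For all sufficiently small $\delta>0$ there are a symmetric contraction $u:F\to\M_8$ and unit vectors $q_1,\ldots,q_5$ such that $(p_j,q_j)$ is a norming pair for $u$ at $x_j$ for each $j$, and
\[
e_3^\T u(x)e_3=f(x),\qquad x\in F .
\]
\end{prop}
\begin{proof}
Everything defined below depends continuously on the small parameter $\delta\geq0$.

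\subsubsection*{The corner on $G$}
Consider the symmetric matrices
\[
\Lambda_j=\begin{pmatrix}
\delta^2t_j^4&\delta^2t_j^3/2&0\\[2pt]
\delta^2t_j^3/2&\delta^2t_j^2&\delta t_j/2\\[2pt]
0&\delta t_j/2&1
\end{pmatrix},
\qquad
C(x)=\sum_{j=1}^5c_jf_j(x)\Lambda_j ,
\]
acting on $G$. We have
\[
p_l^\T\Lambda_jp_l=\frac{\delta^2}{2+\delta^2}\sum_{m=0}^4t_j^{4-m}t_l^m ,
\]
which is zero for $l\neq j$. With $\varepsilon_j=c_j\,p_j^\T\Lambda_jp_j$, it follows that
\begin{equation}\label{eq:corner}
p_j^\T C(x)p_j=\varepsilon_jf_j(x),\qquad e_3^\T C(x)e_3=f(x).
\end{equation}
When $\delta=0$ we have $C(x)=f(x)e_3e_3^\T$, $\varepsilon_j=0$ and $C(x_j)p_j=0$.

\subsubsection*{The vectors $q_j$}
For small $\delta$ set
\[
q_j=\overline{C(x_j)p_j}+\bigl(1-|C(x_j)p_j|^2\bigr)^{1/2}w_j .
\]
The two summands lie in $G$ and $W$, so $q_j$ is a unit vector. It equals $w_j$ when $\delta=0$. By construction and \eqref{eq:corner},
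\begin{equation}\label{eq:q}
\langle g,q_j\rangle=g^\T C(x_j)p_j\quad(g\in G),\qquad\langle p_j,q_j\rangle=\varepsilon_j .
\end{equation}
Since the $w_j$ form a basis of $W$, the vectors $e_1,e_2,e_3,q_1,\ldots,q_5$ form a basis of $\C^8$. Note also that $p_i,p_j,e_3$ is a basis of $G$ whenever $i\neq j$. Both statements include the case $\delta=0$.

\subsubsection*{Definition of $u$}
For each $i$, define a symmetric bilinear form $\beta_i$ on $\C^8$ by the following rules, in which $j,l\neq i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta_i(g,g')=g^\T C(x_i)g'$ for $g,g'\in G$;
\item $\beta_i(h,q_i)=\langle h,p_i\rangle$ for all $h\in\C^8$;
\item $\beta_i(p_i,q_j)=\langle q_j,q_i\rangle$, \ $\beta_i(p_j,q_j)=f_j(x_i)$, \ $\beta_i(e_3,q_j)=0$;
\item $\beta_i(q_j,q_j)=f_j(x_i)\,\bar\varepsilon_j$, and $\beta_i(q_j,q_l)=0$ if $j\neq l$.
\end{enumerate}
These rules specify each block of $\beta_i$ exactly once relative to the decomposition of $\C^8$ as the direct sum of $G$ and the lines $\C q_1,\ldots,\C q_5$. Let $u:F\to\M_8$ be the symmetric linear map determined by
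\[
k^\T u(x_i)h=\beta_i(h,k),\qquad 1\leq i\leq5 .
\]
By (a) and \eqref{eq:corner}, $e_3^\T u(x)e_3=f(x)$.

\subsubsection*{The pairs are norming}
Rule (b) says that $u(x_i)q_i=\bar p_i$. To see that $u(x_i)p_i=\bar q_i$, we check that $\beta_i(h,p_i)=\langle h,q_i\rangle$ on a spanning set. For $h\in G$ this follows from (a) and \eqref{eq:q}. For $h=q_i$ both sides equal $1$, by (b). For $h=q_j$ with $j\neq i$ it is the first equation in (c). This proves (N1).

Next, for all $i$ and $j$,
\[
\beta_i(p_j,p_j)=f_j(x_i)\,\varepsilon_j,\qquad
\beta_i(p_j,q_j)=f_j(x_i),\qquad
\beta_i(q_j,q_j)=f_j(x_i)\,\bar\varepsilon_j .
\]
The first equation is (a) together with \eqref{eq:corner}. The other two follow from (c) and (d) when $j\neq i$, and from (b) and \eqref{eq:q} when $j=i$. As $f_j(x_j)=1$, we conclude that $\beta_i=f_j(x_i)\beta_j$ on $\spn\{p_j,q_j\}$. Since the $x_i$ span $F$, this is (N2).

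\subsubsection*{Contractivity}
When $\delta=0$, the form $(h,k)\mapsto k^\T u_0(x_i)h$ satisfies (a)--(d). Indeed, (a), (d) and the last equation in (c) are read off from the block structure of $u_0$. Rule (b) and the first two equations in (c) follow from Lemma~\ref{lem:model}(i) and the formula $w_j^\T u_0(x)a_j=f_j(x)$ in its proof. Hence $u=u_0$ when $\delta=0$. By continuity, $u\to u_0$ and $(p_j,q_j)\to(a_j,w_j)$ as $\delta\downarrow0$. Proposition~\ref{prop:stability} now shows that $u$ is contractive for all small $\delta$.
\end{proof}

\section{A criterion for maximality}
We now apply the contraction of Proposition~\ref{prop:construction} to an arbitrary subspace with unique Hahn--Banach extensions.

\begin{thm}\label{thm:criterion}
Let $E$ be a subspace with property U in a Banach space $X$, and suppose that $5\leq\dim E\leq\infty$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
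\item $E$ is maximal in $X$.
\item The inclusion $\M_8(\MAX(E))\to\M_8(\MAX(X))$ is isometric.
\item Every contraction $E\to\M_8$ extends to a contraction $X\to\M_8$.
\item The map $f\mapsto\tilde f$ from $E^*$ to $X^*$ is linear; that is, $E$ is an ideal in $X$.
\end{enumerate}
If $E$ is reflexive, these conditions hold if and only if $E$ is the range of a contractive projection on $X$.
\end{thm}
\begin{proof}
It is clear that (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:extension}. Lemma~\ref{lem:ideal} shows that (iv) implies (i), and it also gives the last assertion. It remains to deduce (iv) from (iii).

Let $Y$ be a five-dimensional subspace of $E^*$. Put $F=Y^*$ and identify $F^*$ with $Y$. The evaluation map $\pi:E\to F$ is a contraction, and $g(\pi(x))=g(x)$ for $g\in Y$ and $x\in E$. Choose $x_j\in F$ and $f_j\in Y$ as at the beginning of Section~3, and let $L:Y\to X^*$ be the linear map with
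\[
Lf_j=\tilde f_j,\qquad1\leq j\leq5 .
\]
Then $Lg$ extends $g$ for every $g\in Y$. We shall prove that $L$ is contractive.

Fix $f\in Y$ with $\|f\|<1$. Take $\delta>0$, the contraction $u$ and the pairs $(p_j,q_j)$ from Proposition~\ref{prop:construction}. Write $P_j=\spn\{p_j,q_j\}$ and $S_j=u(x_j)$. By (iii), $u\circ\pi$ extends to a contraction $v:X\to\M_8$.

Let $h\in P_j$ be a unit vector. By Lemma~\ref{lem:plane}, $|S_jh|=1$, and the functional
\[
z\longmapsto\langle v(z)h,S_jh\rangle,\qquad z\in X,
\]
restricts to $f_j$ on $E$. Its norm is at most $1=\|f_j\|$, so property U identifies it with $\tilde f_j$. For fixed $z$, the sesquilinear forms $\langle v(z)h,S_jh'\rangle$ and $\tilde f_j(z)\langle h,h'\rangle$ on $P_j$ thus agree when $h=h'$. By polarization,
\[
\langle v(z)h,S_jh'\rangle=\tilde f_j(z)\langle h,h'\rangle,\qquad h,h'\in P_j .
\]
Take $h=p_j$ and $h'=q_j$. Since $S_jq_j=\bar p_j$, we obtain
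\[
p_j^\T v(z)p_j=\langle p_j,q_j\rangle\,\tilde f_j(z).
\]
It now follows from \eqref{eq:quadrature} that
\[
e_3^\T v(z)e_3=\frac{2+\delta^2}{5\delta^2}\sum_{j=1}^5t_j\langle p_j,q_j\rangle\,\tilde f_j(z),\qquad z\in X .
\]
Hence the functional $e_3^\T v(\cdot)e_3$ belongs to $L(Y)$. Its restriction to $E$ is $f$, so it equals $Lf$. As $v$ is contractive, $\|Lf\|\leq1$.

This holds for every $f$ in the open unit ball of $Y$, so $L$ is contractive. Therefore $Lg$ is a norm-preserving extension of $g$, and $Lg=\tilde g$, for all $g\in Y$. Any two elements of $E^*$ lie in a five-dimensional subspace $Y$, and (iv) follows.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $X$ be a smooth reflexive Banach space and $E$ a subspace of dimension at least five. Then $E$ is maximal in $X$ if and only if it is the range of a contractive projection. If $X=L_p(\mu)$ with $1<p<\infty$, this happens if and only if $E$ is isometric to an $L_p$-space.
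\end{cor}
\begin{proof}
The dual of a smooth reflexive space is strictly convex, so $E$ has property U and Theorem~\ref{thm:criterion} applies. A subspace of $L_p(\mu)$ is the range of a contractive projection exactly when it is isometric to some $L_p(\nu)$; see And\^o \cite{An} and, for arbitrary measures and complex scalars, Bernau and Lacey \cite{BL}.
\end{proof}

\begin{rem}
Property U cannot be omitted from Theorem~\ref{thm:criterion}. Let $E$ be any five-dimensional space, and embed $\MAX(E)$ completely isometrically in $X=B(\mathcal H)$. Every contraction from $E$ into an algebra $B(\mathcal K)$ is then completely contractive and extends to $X$, so $E$ is maximal in $X$. On the other hand, the open unit ball of the range of a contractive projection on $B(\mathcal H)$ is a bounded symmetric domain \cite{Kaup}. By Cartan's classification, only finitely many isometry classes of five-dimensional spaces have such a ball.
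\end{rem}

\section{Hereditarily maximal spaces}
We need the Kakutani--Bohnenblust theorem in a form that involves only hyperplanes. The real version of the following lemma is due to James \cite{Ja}. We derive the complex version from Bohnenblust's theorem \cite{Bo}, which states that a complex Banach space of dimension at least three is a Hilbert space if each of its two-dimensional subspaces is the range of a contractive projection.

\begin{lem}\label{lem:hyperplanes}
Let $3\leq\dim X<\infty$. If every hyperplane of $X$ is the range of a contractive projection, then $X$ is a Hilbert space.
\end{lem}
\begin{proof}
Let $N$ be a two-dimensional subspace and put $m=\dim X-2$. For $i=1,\ldots,m$ in turn, choose a hyperplane $\ker\varphi_i$ containing $N$ and $z_1,\ldots,z_{i-1}$, and then a vector $z_i$ with $\varphi_i(z_i)=1$ such that the projection $\Pi_i=I-\varphi_i(\cdot)z_i$ is contractive. The matrix $[\varphi_i(z_l)]$ is triangular with ones on the diagonal. Hence the $\varphi_i$ are linearly independent, and so are the $z_i$. The contraction
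\[
T=\frac1m\sum_{i=1}^m\Pi_i=I-\frac1m\sum_{i=1}^m\varphi_i(\cdot)z_i
\]
therefore has fixed space $\bigcap_i\ker\varphi_i=N$. The Ces\`aro means of its powers converge to a contractive projection onto $N$, and Bohnenblust's theorem applies.
\end{proof}

\begin{prop}\label{prop:six}
Let $\dim X=6$. Suppose that every contraction from a hyperplane of $X$ into $\M_8$ extends to a contraction on $X$. Then $X$ is a Hilbert space.
\end{prop}
\begin{proof}
Let $\varphi\in X^*$ have norm one. By Lemma~\ref{lem:generic} there are norm-one functionals $\varphi_n\to\varphi$ whose kernels have property U. By Theorem~\ref{thm:criterion}, there are $z_n\in X$ with $\varphi_n(z_n)=1$ such that $I-\varphi_n(\cdot)z_n$ is contractive. Then $\|z_n\|\leq2$. If $z$ is a limit point of $(z_n)$, then $I-\varphi(\cdot)z$ is a contractive projection onto $\ker\varphi$. Now apply Lemma~\ref{lem:hyperplanes}.
\end{proof}

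The classification follows, since the parallelogram law can be checked in six-dimensional subspaces.

\begin{thm}\label{thm:main}
For a complex Banach space $X$ with $6\leq\dim X\leq\infty$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is hereditarily maximal.
\item Every quotient of $\MIN(X)$ is a minimal operator space.
\item Every contraction from a five-dimensional subspace of $X$ into $\M_8$ extends to a contraction $X\to\M_8$.
\item $X$ is isometric to a Hilbert space.
\end{enumerate}
\end{thm}
\begin{proof}
Orthogonal projections and Lemma~\ref{lem:ideal} show that (iv) implies (i), and (i) implies (iii) by Lemma~\ref{lem:extension}. If (iii) holds, then every six-dimensional subspace of $X$ satisfies the hypothesis of Proposition~\ref{prop:six} and is a Hilbert space. Hence $X$ satisfies the parallelogram law, which is (iv).

Suppose that (iv) holds, and let $Z$ be a subspace of $X$ with orthogonal complement $Z'$. The quotient map restricts to a completely contractive surjective isometry $\MIN(Z')\to\MIN(X)/Z$. Its inverse is completely contractive because $\MIN(Z')$ is minimal. This gives (ii).

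Finally, assume (ii). We use the completely isometric identity $\MIN(Y)^*=\MAX(Y^*)$, valid for every Banach space $Y$ \cite{Bl}. Let $E$ be a five-dimensional subspace of $X^*$ and let $Z\subseteq X$ be its preannihilator. The operator space dual of $\MIN(X)/Z$ is $E$, with the structure induced by $\MIN(X)^*=\MAX(X^*)$. Since $\MIN(X)/Z$ is minimal, its dual is maximal. Thus $E$ is maximal in $X^*$, and $X^*$ satisfies (iii) by Lemma~\ref{lem:extension}. By what we have already proved, $X^*$ is a Hilbert space, and hence so is $X$.
\end{proof}

\begin{rem}\label{rem:hilberttargets}
In (iii) one cannot replace $\M_8$ by Hilbert spaces, as the usual S-lemma argument shows. Let $X=\ell_2\oplus_\infty\ell_2$, so that $\|x\|^2=\max\{|x'|^2,|x''|^2\}$ for $x=(x',x'')$. Let $T$ be a contraction from a nonzero subspace $E$ into a Hilbert space. By the Toeplitz--Hausdorff theorem, the set
\[
\bigl\{\bigl(|x'|^2-|Tx|^2,\ |x''|^2-|Tx|^2\bigr):x\in E,\ |x'|^2+|x''|^2=1\bigr\}
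\]
is convex. It misses the open negative quadrant. Separating the two sets gives $s\in[0,1]$ with $|Tx|^2\leq s|x'|^2+(1-s)|x''|^2$ on $E$. The right-hand side is the square of a Hilbertian seminorm on $X$ dominated by $\|\cdot\|$, and the associated orthogonal projection extends $T$ contractively to $X$. Yet $X$ is not hereditarily maximal, by Theorem~\ref{thm:main}.
\end{rem}

\begin{rem}
The restriction on the dimension enters through \eqref{eq:quadrature}. If vectors $p_1,\ldots,p_m$ span $\C^3$ and $\sum_j\lambda_jp_jp_j^\T$ has rank one, with all $\lambda_j\neq0$, then Sylvester's rank inequality gives $1\geq3+3-m$. So five norming planes are needed, and our construction uses a linearly independent contact point for each of them. We do not know whether a hereditarily maximal space of dimension three, four or five must be a Hilbert space.
\end{rem}

\end{document}
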